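# Local roots and conjugacies of Hénon maps are polynomial, in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buzzard and Fornæss proved that holomorphic compositional roots of Hénon maps of $\mathbb C^2$ are polynomial. Cantat and Dujardin proved the same for conjugacies and proper semiconjugacies. We extend these results to regular polynomial automorphisms of $\mathbb C^k$ for every $k\ge 2$, and to maps defined only near the compact set of bounded orbits. In dimension two we also remove properness: every nonconstant local holomorphic semiconjugacy is a polynomial automorphism. Finally, we give a sharp bound on the order of a root, valid even for continuous roots.

## 1. Introduction

A polynomial automorphism $f$ of $\mathbb C^k$ of degree at least $2$ is a *Hénon–Sibony map* (or *regular automorphism*) if the indeterminacy sets $I^+,I^-\subset\mathbb P^k$ of $f$ and $f^{-1}$ are disjoint. For $k=2$ these are, up to polynomial conjugacy, the compositions of generalized Hénon maps [FM].

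Write $d_\pm(f)=\deg f^{\pm1}$. Let $K^+$ and $K^-$ be the sets of points with bounded forward and backward orbit, respectively. The set $K=K_f=K^+\cap K^-$ is compact and may be a Cantor set. Put
$$p=1+\dim I^-,\qquad \lambda(f)=d_+(f)^p .$$
The topological entropy of $f|_K$ is $\log\lambda(f)$.

### Previous results

The following are known for Hénon maps of $\mathbb C^2$.

* Buzzard and Fornæss [BF] proved that a holomorphic automorphism $F$ with $F^n=f$ is polynomial, and that only finitely many orders $n$ occur.
* Bera, Pal and Verma [BPV] proved that a holomorphic automorphism preserving $K^+$ and $K^-$ is polynomial. Bera and Verma [BV] treat automorphisms preserving $K^+$ alone.
* Cantat and Dujardin [CD1, Theorems A and B] proved that every *proper entire* map $\varphi$ with $\varphi\circ f=g\circ\varphi$ is a polynomial automorphism. This confirmed a conjecture of Friedland and Milnor.
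* For conjugacies defined only near the Julia set, [CD2, Theorem C] gives local rigidity in parameter space, even for $C^1$ conjugacies. It does not extend the conjugacy.

In higher dimension, Vigny [Vi] proved that two Hénon–Sibony maps with the same $K^+$ share an iterate; there both maps are assumed polynomial. See [BP] for related results on special classes such as shift-like maps.

### New results

Let $f$ and $g$ be Hénon–Sibony maps of $\mathbb C^k$ and $\mathbb C^l$. A *local semiconjugacy* from $f$ to $g$ is a holomorphic map $\varphi$ from a neighbourhood of $K_f$ to $\mathbb C^l$ such that $\varphi\circ f=g\circ\varphi$ near $K_f$. The neighbourhood may be arbitrarily small and need not be connected. We identify maps that agree near $K_f$.

**Theorem A.** *Let $\varphi$ be a nonconstant local semiconjugacy from $f$ to $g$.*

1. *$\varphi$ extends to an entire map satisfying $\varphi\circ f=g\circ\varphi$ on $\mathbb C^k$.*
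2. *We have $d_+(g)\ge d_+(f)$ and $d_-(g)\ge d_-(f)$. The map $\varphi$ is polynomial if and only if both are equalities.*
3. *If $k=l$, the following are equivalent:*
   * *(i) $\varphi$ is a polynomial automorphism;*
   * *(ii) $\varphi(K_f)=K_g$;*
   * *(iii) $\lambda(g)\le\lambda(f)$ and $\det D\varphi\not\equiv0$.*

In particular, every germ of biholomorphism $(\mathbb C^k,K_f)\to(\mathbb C^k,K_g)$ conjugating $f$ to $g$ is a polynomial automorphism.

So is every proper entire semiconjugacy $\mathbb C^k\to\mathbb C^k$. Indeed, such a map is onto, and $\varphi^{-1}(K_g)$ is compact and $f$-invariant, so (ii) holds. The case $k=2$ of this last statement is the result of [CD1] quoted above.

**Theorem B.** *If $k=l=2$, every nonconstant local semiconjugacy is a polynomial automorphism.*

**Theorem C.** *Let $f$ be a Hénon–Sibony map of $\mathbb C^k$.*

1. *Every holomorphic map defined near $K$ and commuting with $f$ there is polynomial. There are finitely many such maps of each degree.*
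2. *If $F$ is holomorphic near $K$, $F(K)\subset K$, and $F^n=f$ near $K$, then $F$ is a polynomial automorphism and $F^n=f$ on $\mathbb C^k$.*
3. *If $F:\mathbb C^k\to\mathbb C^k$ is continuous and $F^n=f$, then $\lambda(f)$ is the $n$-th power of an integer. Hence $n\le\log_2\lambda(f)$. This bound is attained in every dimension.*

To our knowledge, the polynomiality statements are new for general Hénon–Sibony maps with $k\ge3$, even for global biholomorphisms. The passage from local to global, and the removal of properness, are new already for $k=2$. For $k=2$, Theorem C(3) also follows from the description of $\pi_1(\mathbb C^2\setminus K^+)$ due to Hubbard and Oberste-Vorth [HO].

### Method

The proofs in [BF] and [CD1] show that $\varphi$ pulls back each Green function to a multiple of a Green function. In higher dimension this is false (Example 1 in §7).

We use a convexity inequality instead. It comes from finite maps $\mathbb C^k\to\mathbb C^k$ that approximately turn the joint sublevel sets of the two Green functions into polydiscs. The same maps give an extension theorem for the "cross" $K^+\cup K^-$, in the spirit of the cross theorems of Hartogs and Siciak [Sic]. The final step, from bounds on Green functions to polynomial growth, is the idea of [BF].

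## 2. Finite models

We use maximum norms, and write psh for plurisubharmonic. Let $f_\pm$ be the top-degree homogeneous part of $f^{\pm1}$. Let $C^\pm=\{f_\pm=0\}$ be the cone over $I^\pm$, and put $q=k-p$.

We use the following standard facts from Sibony's theory [Sib]; see also [DS1, §8] and [DS2, §1].

**(F1)** We have $\dim C^-=p$, $\dim C^+=q$, $p,q\ge1$, and $\lambda=d_+^p=d_-^q$. Moreover $f_\pm(\mathbb C^k)=C^\mp$, so both cones are irreducible.

**(F2)** The Green functions $G^\pm=\lim d_\pm^{-n}\log^+|f^{\pm n}|$ are continuous and psh. They vanish exactly on $K^\pm$ and satisfy $G^\pm\circ f^{\pm1}=d_\pm G^\pm$.

**(F3)** The function $G^\pm-\log^+|z|$ is bounded above on $\mathbb C^k$, and is bounded outside any neighbourhood of $I^\pm$ in $\mathbb P^k$. Consequently
$$G:=\max(G^+,G^-)=\log^+|z|+O(1).$$

**(F4)** The map $f|_K$ has topological entropy $\log\lambda$. The set $K$ is not pluripolar, since it carries the probability measure $(dd^cG^+)^p\wedge(dd^cG^-)^q$. In particular, an entire function vanishing on $K$ is zero.

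Everything below also applies to $f^{-1}$, with the signs exchanged.

By (F1), we can choose linear maps $A:\mathbb C^k\to\mathbb C^p$ and $B:\mathbb C^k\to\mathbb C^q$ with $\ker A\cap C^-=\{0\}$ and $\ker B\cap C^+=\{0\}$. Set
$$P_n=A\circ f^n,\qquad Q_n=B\circ f^{-n},\qquad \Pi_n=(P_n,Q_n):\mathbb C^k\to\mathbb C^k,$$
$$G_n^+=d_+^{-n}\log^+|P_n|,\qquad G_n^-=d_-^{-n}\log^+|Q_n|.$$

**Lemma 1.** *There are numbers $\eta_n\to0$ such that $|G_n^\pm-G^\pm|\le\eta_n(1+G)$ on $\mathbb C^k$.*

*Proof.* By (F1), $A\circ f_+$ vanishes only on $C^+$. Hence $G_1^+-\log^+|z|$ is bounded above, and is bounded outside any neighbourhood of $I^+$. Since $I^+\cap I^-=\emptyset$, (F3) gives a constant $c$ with
$$|\max(G_1^+,G^-)-\max(G^+,G^-)|\le c .$$
Evaluate at $f^n(z)$ and divide by $d_+^n$. With $\varepsilon_n=(d_+d_-)^{-n}$, we get
$$|\max(G_{n+1}^+,\varepsilon_nG^-)-\max(G^+,\varepsilon_nG^-)|\le c\,d_+^{-n}.$$
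All these functions are nonnegative, so $|G_{n+1}^+-G^+|\le\varepsilon_nG^-+c\,d_+^{-n}$. The other sign is symmetric. ∎

When $\eta_n\le1/2$, the lemma gives
$$G\le 2\max(G_n^+,G_n^-)+1. \tag{1}$$
So for large $n$ the map $\Pi_n$ is proper. It is therefore a finite branched covering, and in particular open and surjective.

For $a=(s,t)\in(0,\infty)^2$, define
$$D(a)=\{G^+<s,\ G^-<t\},\qquad D_n(a)=\{G_n^+<s,\ G_n^-<t\}.$$
The set $D(a)$ is a bounded neighbourhood of $K$. Also $D_n(a)=\Pi_n^{-1}(\Delta_n(a))$, where $\Delta_n(a)$ is the polydisc
$$\Delta_n(s,t)=\{(\xi,\xi')\in\mathbb C^p\times\mathbb C^q:\ |\xi|<e^{d_+^ns},\ |\xi'|<e^{d_-^nt}\}.$$
By (1), $G$ is bounded on $D(a)\cup D_n(a)$ uniformly for large $n$. Hence Lemma 1 gives, for fixed $a$ and $0<\theta<1$,
$$D(\theta a)\subset D_n(a)\quad\text{and}\quad D_n(\theta a)\subset D(a)\qquad\text{for all large }n. \tag{2}$$

**Proposition 2 (convexity).** *If $w$ is continuous and psh on $\mathbb C^k$, then $M_w(a)=\sup_{D(a)}w$ is a convex function of $a\in(0,\infty)^2$.*

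*Proof.* For large $n$, put $w_n(\xi)=\max\{w(z):\Pi_n(z)=\xi\}$. This function is continuous because $\Pi_n$ is proper and open. It is psh off the critical values of $\Pi_n$, hence psh everywhere.

The supremum of a psh function on a polydisc centred at $0$ is convex in the logarithms of the radii. So
$$M_n(a):=\sup_{D_n(a)}w=\sup_{\Delta_n(a)}w_n$$
is convex in $a$.

Let $c=\tau a+(1-\tau)b$ with $0<\tau<1$, and let $0<\theta<1$. By (2), for large $n$,
$$M_w(\theta^2c)\le M_n(\theta c)\le\tau M_n(\theta a)+(1-\tau)M_n(\theta b)\le\tau M_w(a)+(1-\tau)M_w(b).$$
As $\theta\uparrow1$, the sets $D(\theta^2c)$ increase to $D(c)$, and the claim follows. ∎

**Proposition 3 (extension).** *If $h$ is holomorphic on an open set $\Omega\supset K^+\cup K^-$, then some entire function agrees with $h$ near $K$.*

*Proof.* Fix $R>0$. The compact sets $\{G^+\le2R,\ G^-\le2\varepsilon\}$ decrease to a subset of $K^-$ as $\varepsilon\downarrow0$, and symmetrically for $K^+$. So for some $\varepsilon\in(0,R)$,
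$$D(2R,2\varepsilon)\cup D(2\varepsilon,2R)\subset\Omega .$$
By (2), we can choose $n$ so large that $\Pi_n$ is finite and
$$D_n(R,\varepsilon)\cup D_n(\varepsilon,R)\subset\Omega,\qquad K\subset D_n(\tfrac\varepsilon2,\tfrac\varepsilon2),\qquad D(\tfrac R4,\tfrac R4)\subset D_n(\tfrac R2,\tfrac R2).$$

A finite holomorphic map between manifolds of the same dimension is flat, so the sheaf $(\Pi_n)_*\mathcal O$ is locally free. It is free, because holomorphic vector bundles on $\mathbb C^k$ are trivial by the Oka–Grauert principle. A global basis consists of entire functions $e_1,\dots,e_N$.

Put $X=\Delta_n(R,\varepsilon)\cup\Delta_n(\varepsilon,R)$. On $\Pi_n^{-1}(X)\subset\Omega$ we can then write
$$h=\sum_{j=1}^N e_j\cdot(h_j\circ\Pi_n),\qquad h_j\in\mathcal O(X).$$
The Taylor series of $h_j$ at $0$ converges on both polydiscs forming $X$. Domains of convergence are logarithmically convex, so the series also converges on $\Delta_n(\frac R2,\frac R2)$.

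Substituting these series in the formula gives a holomorphic function on $D_n(\frac R2,\frac R2)\supset D(\frac R4,\frac R4)$. It equals $h$ on the neighbourhood $D_n(\frac\varepsilon2,\frac\varepsilon2)$ of $K$.

Since $R$ is arbitrary, every ball centred at $0$ and containing $K$ carries a holomorphic function equal to $h$ near $K$. These functions agree by the identity theorem, and so define an entire function. ∎

## 3. Growth of invariant functions

The next lemma assumes nothing about the growth of $w$.

**Lemma 4.** *Let $w\ge0$ be continuous and psh on $\mathbb C^k$, with $w\not\equiv0$ and $w\circ f=\delta w$ for some $\delta>1$. Then:*

* *(a) $w$ is bounded on $\{G^+<s\}$ for every $s>0$;*
* *(b) $\delta\ge d_+$;*
* *(c) if $\delta=d_+$, then $w\le cG^+$ for some constant $c$;*
* *(d) if $\delta>d_+$, then $w/(1+G)$ is unbounded.*

*Proof.* Write $M=M_w$. For $z\in K^+$ the sequence $\delta^nw(z)=w(f^n(z))$ is bounded, so $w=0$ on $K^+$. By compactness, $M(\varepsilon,T)\to0$ as $\varepsilon\to0$, for each fixed $T$.

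Let $s,t,t'>0$ and $0<\tau<1$. Since $M$ is convex and nondecreasing in each variable,
$$M(\tau s,t)\le\tau M(s,t')+(1-\tau)\,M\Big(\varepsilon,\frac t{1-\tau}\Big).$$
Letting $\varepsilon\to0$ gives
$$M(\tau s,t)\le\tau M(s,t'). \tag{3}$$
Letting $\tau\uparrow1$, we see that $M(s,t)$ does not depend on $t$. Call it $m(s)$. Then $m(s)=\sup_{\{G^+<s\}}w$ is finite, which proves (a).

Put $r(s)=m(s)/s$. This function is nonnegative and not identically zero, and it is nondecreasing by (3). The functional equations give
$$r(d_+s)=\frac{\delta}{d_+}\,r(s),$$
which proves (b).

If $\delta=d_+$, then $r$ is a constant $c$. Thus $w(z)\le cs$ for all $s>G^+(z)$, which proves (c). If $\delta>d_+$, then $M(s,s)/s=r(s)\to\infty$, which proves (d). ∎

**Lemma 5.** *An entire function $h$ is constant in each of the following cases:*

* *(a) $h$ is bounded on $\{G^+<1\}$, or on $\{G^-<1\}$;*
* *(b) $h\circ f=\gamma h$ for some $\gamma\in\mathbb C^*$.*

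*In particular, $f$ preserves no algebraic hypersurface of $\mathbb C^k$.*

*Proof.* (a) By symmetry, assume $h$ is bounded on $\{G^+<1\}$. By (F2) and (F3), there is $c$ such that $f^{-n}$ maps $\{|z|<\exp(d_+^n-c)\}$ into $\{G^+<1\}$ for all large $n$. Cauchy's estimates give
$$\|D(h\circ f^{-n})\|=O(\exp(-d_+^n))\quad\text{on }K.$$
On $K$ we also have $\|Df^n\|\le L^n$, where $L=\max_K\|Df\|$. Apply the chain rule to $h=(h\circ f^{-n})\circ f^n$ and let $n\to\infty$. We get $Dh=0$ on $K$, so $h$ is constant by (F4).

(b) Let $w=\log^+|h|$ and $b=|\log|\gamma||$. Since $f^{\pm n}(D(1,1))=D(d_+^{\pm n},d_-^{\mp n})$, both $M_w(d_+^n,d_-^{-n})$ and $M_w(d_+^{-n},d_-^n)$ are at most $M_w(1,1)+nb$. Both coordinates of the midpoint of these two points are at least $2^{n-1}$. By Proposition 2,
$$M_w(2^{n-1},2^{n-1})\le M_w(1,1)+nb.$$
By (F3), $\log^+|h(z)|=O(\log\log|z|)$ at infinity. Hence $h$ is constant.

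Finally, a reduced equation of an invariant algebraic hypersurface would be a nonconstant function satisfying (b). ∎

## 4. Proofs of Theorem A and Theorem C(1), (2)

**Proof of A(1).** The sets $D(\varepsilon,\varepsilon)$ form a basis of neighbourhoods of $K_f$. Choose one, $N$, such that $\varphi$ is defined on $N\cup f(N)$ and $\varphi\circ f=g\circ\varphi$ on $N$.

Along an orbit, $G^+$ is nondecreasing and $G^-$ is nonincreasing. So for each $z$, the set $\{n\in\mathbb Z:f^n(z)\in N\}$ is an interval of integers. It is nonempty if $z\in K^+\cup K^-$.

By the functional equation, $g^{-n}(\varphi(f^n(z)))$ is independent of $n$ in this interval. This formula therefore extends $\varphi|_N$ holomorphically to the open set
$$\bigcup_{n\in\mathbb Z}f^{-n}(N)\supset K^+\cup K^-.$$
Proposition 3, applied to each component, gives an entire map equal to $\varphi$ near $K_f$. It satisfies the functional equation near $K_f$, hence everywhere. ∎

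**Proof of A(2).** Put $u^\pm=G_g^\pm\circ\varphi$. These functions are continuous, psh and nonnegative. They satisfy $u^\pm\circ f^{\pm1}=d_\pm(g)\,u^\pm$. By (F3) for $g$,
$$\log^+|\varphi|=\max(u^+,u^-)+O(1). \tag{4}$$

By Lemma 4(a), $u^+$ is bounded on $\{G_f^+<1\}$; this is trivial if $u^+\equiv0$. If $u^-\equiv0$, then (4) and Lemma 5(a) would make $\varphi$ constant. Hence $u^-\not\equiv0$, and symmetrically $u^+\not\equiv0$.

Lemma 4(b), for $f$ and for $f^{-1}$, now gives $d_\pm(g)\ge d_\pm(f)$.

If both are equalities, then Lemma 4(c), (F3) and (4) give $\log^+|\varphi(z)|\le c\log^+|z|+O(1)$. So $\varphi$ is polynomial.

Conversely, if $\varphi$ is polynomial, then $u^\pm/(1+G_f)$ is bounded. Lemma 4(d) then forces both equalities. ∎

**Proof of A(3).** We first show that $\lambda(g)\le\lambda(f)$ implies that $\varphi$ is polynomial. Let $p',q'$ be the integers attached to $g$. By A(2),
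$$d_+(f)^{p'}\le d_+(g)^{p'}=\lambda(g)\le\lambda(f)=d_+(f)^p .$$
So $p'\le p$, and likewise $q'\le q$. Since $p'+q'=k=p+q$, all these inequalities are equalities. Thus $d_\pm(g)=d_\pm(f)$, and $\varphi$ is polynomial by A(2).

(i)⇒(ii) is clear.

(ii)⇒(iii). The system $g|_{K_g}$ is a topological factor of $f|_{K_f}$, so $\lambda(g)\le\lambda(f)$ by (F4). Hence $\varphi$ is polynomial. Its image contains $K_g$, so it lies in no algebraic hypersurface. Therefore $\det D\varphi\not\equiv0$.

(iii)⇒(i). We know that $\varphi$ is polynomial. As in [CD1], consider its Jacobian $J=\det D\varphi$. Since $f$ and $g$ have constant Jacobians, $J\circ f=\gamma J$ for some $\gamma\ne0$. By Lemma 5(b), $J$ is a nonzero constant.

Let $S\subset\mathbb C^k$ be the set of limits of sequences $\varphi(z_j)$ with $z_j\to\infty$. The functional equation gives $g(S)=S$. Jelonek's theorem [Je] states that, for a dominant polynomial self-map of $\mathbb C^k$, this set is empty or an algebraic hypersurface. By Lemma 5 for $g$, it is empty.

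Thus $\varphi$ is a proper local biholomorphism, hence a covering of $\mathbb C^k$, hence bijective. A bijective polynomial self-map of $\mathbb C^k$ is a polynomial automorphism. ∎

**Proof of C(1).** Polynomiality is A(1) and A(2) with $g=f$.

The polynomial maps of degree at most $N$ commuting with $f$ form an algebraic subset of a finite-dimensional complex vector space. By (F4), $\sup_K|\cdot|$ is a norm on that space. Each commuting map sends $K$ into $K$, so this algebraic set is bounded, and therefore finite. ∎

**Proof of C(2).** Near $K$ we have $F\circ f=F^{n+1}=f\circ F$, so $F$ is polynomial. By the identity theorem, $F^n=f$ everywhere. Hence $F$ has the polynomial inverse $F^{n-1}\circ f^{-1}$. ∎

## 5. Proof of Theorem B

By [FM], after polynomial conjugations we may assume that $f$ and $g$ are compositions of maps $(x,y)\mapsto(p_i(x)-a_iy,\,x)$, with $a_i\ne0$ and $p_i$ monic of degree at least $2$. Write $d=d_\pm(f)$ and $\delta=d_\pm(g)$.

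By A(1), $\varphi$ is entire. The function $u=G_g^+\circ\varphi$ satisfies $u\circ f=\delta u$ and vanishes on $K_f^+$. By the proof of A(2), it is not identically zero. We show that $\delta=d$.

**Step 1: entire curves in the level sets of $G_f^+$.** We recall a construction from [HO]. We have
$$f=(x^d+\text{terms of lower total degree},\ f_2),\qquad \deg f_2\le d/2 .$$
For large $R$, the set $V=\{|x|>\max(R,|y|)\}$ is forward invariant, and every forward orbit outside $K_f^+$ enters it.

Write $f^n=(x_n,y_n)$. On $V$ we have $x_{n+1}/x_n^d=1+O(1/|x_n|)$. Using principal branches, define
$$\beta=x\prod_{n\ge0}\big(x_{n+1}/x_n^d\big)^{1/d^{n+1}}.$$
This function is holomorphic on $V$ and satisfies
$$\beta\circ f=\beta^d,\qquad \log|\beta|=G_f^+,\qquad \beta=x+O(1).$$
In particular $G_f^+$ is pluriharmonic where it is positive. The same holds for $G_g^+$.

By Rouché's theorem, for large $\rho$ the map $(\beta,y):V\to\mathbb C^2$ is a biholomorphism over
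$$W=\{(\zeta,y):|\zeta|>\rho,\ |y|<|\zeta|/2\}.$$
We identify $W$ with its preimage in $V$. On $V$ we have $|f_2|\le c|\beta|^{d/2}$. So, for large $\rho$, the set $W$ is forward invariant, and every forward orbit outside $K_f^+$ enters it.

Let $E_\zeta=\{\zeta\}\times\{|y|<|\zeta|/2\}$. The map $f$ sends this disc injectively into the part of $E_{\zeta^d}$ where $|y|\le c|\zeta|^{d/2}$. Hence
$$L_\zeta=\bigcup_{n\ge0}f^{-n}\big(E_{\zeta^{d^n}}\big)$$
is an increasing union of discs, in which $E_\zeta$ is surrounded by annuli of arbitrarily large modulus. By uniformization, the Riemann surface $L_\zeta$ is isomorphic to $\mathbb C$. On it, $G_f^+=\log|\zeta|$.

**Step 2: the degrees agree.** By Lemma 4(a), the subharmonic function $u|_{L_\zeta}$ is bounded, hence constant. So on $W$ we have $u=v(\zeta)$, where $v$ is continuous and subharmonic on $\{|\zeta|>\rho\}$, and
$$v(\zeta^d)=\delta\, v(\zeta).$$

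It follows that $v(\omega\zeta)=v(\zeta)$ whenever $\omega^{d^n}=1$ for some $n$. These $\omega$ are dense in the unit circle. Thus $v(\zeta)=\chi(\log|\zeta|)$, where $\chi\ge0$ is convex and $\chi(ds)=\delta\chi(s)$.

Since $u\not\equiv0$, there is $s_0$ with $\chi(s_0)>0$. Then $\chi(ds_0)>\chi(s_0)$, so by convexity $\chi>0$ on $[ds_0,\infty)$.

Where $u$ is positive, it is pluriharmonic. Hence $\chi(s)=as+b$ for $s>ds_0$. The equation $\chi(ds)=\delta\chi(s)$ with $\delta>1$ forces $b=0$. Then $a>0$, and so $\delta=d$.

**Step 3: conclusion.** By A(2), $\varphi$ is polynomial. If $\det D\varphi\equiv0$, the Zariski closure of its image would be a $g$-invariant curve, contrary to Lemma 5. So condition (iii) of A(3) holds, and $\varphi$ is a polynomial automorphism. ∎

## 6. Proof of Theorem C(3)

Let $U=\mathbb C^k\setminus K^+$. Homology is singular homology with rational coefficients.

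**Lemma 6.** *The space $H_{2p-1}(U)$ is one-dimensional, and $f$ acts on it as multiplication by $\lambda$.*

*Proof.* **The dimension is at most one.** Let $\Sigma=\{|z|=1\}\setminus C^+$, which is a deformation retract of $\mathbb C^k\setminus C^+$. Since $C^+$ is irreducible of dimension $q$, Alexander duality gives
$$H_{2p-1}(\Sigma)\cong H_c^{2q}(C^+)\cong\mathbb Q .$$

By (F3), for each compact $L\subset\Sigma$ there is $t_L$ such that $tL\subset U$ for all $t\ge t_L$. So dilating cycles by a large factor defines a linear map
$$\iota:H_{2p-1}(\Sigma)\to H_{2p-1}(U).$$

Fix a compact neighbourhood $L\subset\Sigma$ of $C^-\cap\{|z|=1\}$. Let $c$ be a $(2p-1)$-cycle in $U$. On the support of $f^n(c)$ we have $G^+\to\infty$ and $G^-\to0$ uniformly. By (F3), this support eventually lies in any given neighbourhood of $I^-$. In particular, it lies in $\bigcup_{t\ge t_L}tL$ for large $n$.

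A radial deformation then shows that $f_*^n[c]\in\operatorname{im}\iota$ for all large $n$. Since $f_*$ is invertible, any two classes in $H_{2p-1}(U)$ are linearly dependent.

**A nonzero class.** Let $\Lambda$ be a $p$-dimensional linear subspace with $\Lambda\cap C^+=\{0\}$. By (F1), $f_+$ maps $\mathbb C^k\setminus C^+$ into $C^-\setminus\{0\}$, which is contained in $\mathbb C^k\setminus C^+$. So the top-degree part $A\circ f_+^n$ of $P_n$ has no zero on $\Lambda\setminus\{0\}$. By Bézout's theorem, $P_n|_\Lambda$ has $d_+^{np}=\lambda^n$ zeros, counted with multiplicity.

On $\Lambda$ we have $G^+=G+O(1)$ by (F3). By Lemma 1, there is therefore $t$ such that $G^+>0$ and $G_n^+>0$ on $\Lambda\cap\{|z|\ge t\}$ for all large $n$. Let $\sigma\subset U$ be the oriented sphere $\Lambda\cap\{|z|=t\}$. It encloses all the zeros of $P_n|_\Lambda$, so
$$\deg\big(P_n:\sigma\to\mathbb C^p\setminus\{0\}\big)=\lambda^n\qquad\text{for all large }n. \tag{5}$$

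By Lemma 1 again, any given compact subset of $U$ contains no zero of $P_n$ once $n$ is large. So any homology relation in $U$ can be pushed forward by $P_n$ to $\mathbb C^p\setminus\{0\}$ for large $n$. Together with (5), this shows that $[\sigma]\ne0$.

Finally, write $f_*[\sigma]=r[\sigma]$. Pushing this relation forward and using $P_n\circ f=P_{n+1}$ gives $\lambda^{n+1}=r\lambda^n$. Hence $r=\lambda$. ∎

Now let $F$ be continuous with $F^n=f$. Then $F$ is a homeomorphism commuting with $f$, so it preserves $U$. It acts on $H_{2p-1}(U)$ as multiplication by a rational number $r$ with $r^n=\lambda$. Hence $|r|$ is an integer, at least $2$, and $\lambda=|r|^n\ge2^n$.

For sharpness, take the shift-like map (see [BePa])
$$F(z_1,\dots,z_k)=(z_2,\dots,z_k,\ z_1+z_k^2).$$
The top-degree part of $F^{k-1}$ is $(0,\dots,0,z_k^{2^{k-1}})$, and
$$F^{-(k-1)}(z)=(z_2-z_1^2,\ \dots,\ z_k-z_{k-1}^2,\ z_1).$$
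So for $F^{k-1}$ we have $C^+=\{z_k=0\}$ and $C^-=\{z_1=\dots=z_{k-1}=0\}$. It is therefore a Hénon–Sibony map with $p=1$.

For every positive multiple $n$ of $k-1$, the Hénon–Sibony map $f=F^n$ has $\lambda(f)=2^n$ and has a root of order $n$. ∎

## 7. Examples and remaining questions

Let $h$ be a Hénon map of $\mathbb C^2$, and let $f(z,w)=(h(z),h(w))$. This is a Hénon–Sibony map of $\mathbb C^4$, also used as an example in [Vi]. Its Green function is $G_f^+=\max(G_h^+(z),G_h^+(w))$.

**Example 1.** The automorphism $\varphi(z,w)=(h(z),w)$ commutes with $f$, but $G_f^+\circ\varphi$ is not a multiple of $G_f^+$. So the inequality in Lemma 4(c) cannot be improved to an equality.

**Example 2.** The map $(z,w)\mapsto(z,z)$ commutes with $f$. So Theorem B fails in $\mathbb C^4$, and the Jacobian condition in A(3)(iii) is needed.

**Example 3.** The maps $(z,w)\mapsto(h^j(w),h^{1-j}(z))$, for $j\in\mathbb Z$, are all square roots of $f$. So in higher dimension the orders of the roots are bounded, but their number and degrees need not be.

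We leave two questions open. First, outside the case $k=l=2$, can a nonconstant semiconjugacy exist with a strict inequality in A(2)? It would necessarily be transcendental. Second, can $K$ be replaced in Theorem A by the support of the measure of maximal entropy, when that set is smaller?
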